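\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}

\title[The maximum of a randomized zeta function]{The maximum of a randomized Riemann zeta function:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extreme value theory, Riemann zeta function, Gaussian comparison}
\subjclass[2020]{60G70, 11M06}

\begin{document}

\begin{abstract}
Arguin, Belius and Harper proved that a randomized Euler product model of $\log|\zeta|$ has maximum $\log\log T-(\frac34+o_P(1))\log\log\log T$ on a unit interval. We give a short, self-contained proof of their theorem. The main point is that Slepian's inequality, applied to two points at a time, replaces approximate branching by exact branching at the cost of a constant factor, and that log-concavity makes such factors harmless.
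\end{abstract}

\maketitle

\section{Introduction}

The Riemann zeta function is the analytic continuation of the Euler product
$$
\zeta(s)=\prod_{p\text{ prime}}(1-p^{-s})^{-1},\qquad \re s>1 .
$$
Fyodorov, Hiary and Keating \cite{FHK,FK} predicted how large it becomes on a typical short piece of the critical line: if $\tau$ is uniform on $[0,T]$, then
\begin{equation}\label{eq:FHK}
\max_{h\in[0,1]}\log|\zeta(1/2+i(\tau+h))|=\log\log T-\frac34\log\log\log T+O_P(1).
\end{equation}
Here $O_P(a_T)$ denotes a quantity whose ratio to $a_T$ is tight as $T\to\infty$. Arguin, Belius and Harper \cite{ABH} established both terms of \eqref{eq:FHK} for a random model of $\zeta$. The purpose of this paper is to prove their result more simply.

\subsection{Modelling the zeta function}
For complex coefficients $z=(z_p)$ indexed by the primes, put
$$
X^z(h)=\sum_{p\le T}\frac{\re(z_pp^{-ih})}{p^{1/2}},\qquad M(z)=\max_{h\in[0,1]}X^z(h).
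$$
The Euler product suggests approximating $\log|\zeta(1/2+i(\tau+h))|$ by $X^z(h)$ with $z_p=p^{-i\tau}$. Any fixed number of these phases become independent and uniform as $T\to\infty$. Harper \cite{Har13} therefore proposed the model $X^U$, in which the $U_p$ are independent and uniform on the unit circle.

\subsection{Main result}

\begin{thm}\label{thm:main}
As $T\to\infty$,
$$
\max_{h\in[0,1]}\sum_{p\le T}\frac{\re(U_pp^{-ih})}{p^{1/2}}
=\log\log T-\frac34\log\log\log T+O_P(\log\log\log\log T).
$$
\end{thm}

In particular the error is $o_P(\log\log\log T)$, which is Theorem 1.2 of \cite{ABH}. The facts about primes that we quote are Mertens' estimates and the non-vanishing of $\zeta$ on $\re s\ge1$. Besides basic properties of Brownian motion and martingales, we quote two textbook inequalities, due to Slepian and to Pr\'ekopa; they are stated in Section \ref{sect:ineq}. No result on branching processes or log-correlated fields is used.

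\subsection{Relations to previous results}
The leading term in Theorem \ref{thm:main} is due to Harper \cite{Har13}. The proof of the second term in \cite{ABH} rests on a chaining argument, a multivariate Berry--Esseen theorem under tilted measures, a discrete ballot theorem, and a second moment computed up to a factor $1+o(1)$ in four ranges of distances. Arguin, Dubach and Hartung \cite{ADH} studied the model with Gaussian coefficients, using a discretization lemma and a scale-by-scale comparison of densities.

There is a second route to the theorem. Saksman and Webb \cite{SW} coupled $X^U$ to a Gaussian field with bounded error; see also Hu, Kim and Kriechbaum \cite{HKK}. One can then invoke the tightness of the maximum of log-correlated Gaussian fields, proved by Acosta \cite{Aco} after Bramson and Zeitouni \cite{BZ}. This gives the error $O_P(1)$, which is sharper than ours. However, it needs both the coupling and the tightness theorem, and the latter contains the whole difficulty of the factor $3/4$.

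For $\zeta$ itself, \eqref{eq:FHK} is now a theorem of Arguin, Bourgade and Radziwi\l\l\ \cite{ABR1,ABR2}, following \cite{Naj,ABBRS,Har19}. The method of \cite{ABH} was designed with $\zeta$ in mind. Ours uses the independence of all the $U_p$ at once and is meant only for the model.

Several of our ingredients are borrowed. Taking first and second moments below a barrier goes back to Bramson \cite{Bra}. We use the linear barrier of \cite{ABH}, and the resulting Brownian computations are close to those of A\"id\'ekon and Shi \cite{AS} and Roberts \cite{Rob}. Lindeberg's method was applied to smoothed maxima by Chatterjee \cite{Cha}. Sobolev-type bounds for the maximum appear in \cite{ABBRS}, and the independence of a stationary Gaussian process and its derivative is familiar from Rice's formula. Adding Gaussian variables to absorb bounded covariance errors in Slepian's inequality is a device of \cite{BZ,Aco}, where whole fields are compared. Gaussian convexity was used to bound lower deviations by Paouris and Valettas \cite{PV}. What we have not seen before is the two-path comparison of Lemma \ref{lem:two}, and its combination with log-concavity to complete the lower bound.

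\subsection{Outline of the proof}\label{sect:outline}
We measure time by $t_p=\sum_{p'\le p}1/p'$, the sum being over primes. The total time is
$$
n=\sum_{p\le T}\frac1p=\log\log T+O(1).
$$
Let $\omega(u)=\log p$ for $u\in(t_p-1/p,t_p]$. Let $W$ be a complex Brownian motion whose real and imaginary parts are independent and standard, and define
$$
B_t(h)=\re\int_0^t e^{-ih\omega(u)}\,dW_u,\qquad B^*_t=\max_{h\in[0,1]}B_t(h)\qquad (t\ge0).
$$
Since $\omega$ is a step function, the integral is a finite sum, continuous in $(t,h)$ and smooth in $h$. The field $B$ is centered Gaussian, with
\begin{equation}\label{eq:cov}
\E[B_s(h)B_t(h')]=\rho_{s\wedge t}(h-h'),\qquad \rho_t(h)=\int_0^t\cos(h\omega(u))\,du .
\end{equation}
So its law is invariant under translations in $h$, and each path $B(h)=(B_t(h))_{t\ge0}$ is exactly a standard Brownian motion. The variables $G_p=\sqrt{p/2}\,(W_{t_p}-W_{t_p-1/p})$ are independent standard complex Gaussians, and
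$$
B_n(h)=\sqrt2\,X^G(h),\qquad B_n^*=\sqrt2\,M(G).
$$
Finally, set
$$
\mu=\sqrt{2-\frac{3\log n}{n}},\qquad \ell=4\log\log n .
$$
The slope $\mu$ is chosen so that
\begin{equation}\label{eq:mu}
e^{-\mu^2t/2}=e^{-t}\,n^{3t/(2n)},\qquad \frac{\mu n}{\sqrt2}=\log\log T-\frac34\log\log\log T+O(1).
\end{equation}

Lindeberg's method reduces the theorem to the estimate $B^*_n=\mu n+O_P(\ell)$. A Brownian motion stays below the line $\mu t+1$ and ends near $\mu n$ with probability of order $n^{-3/2}e^{-\mu^2n/2}=e^{-n}$. For the upper bound, the fundamental theorem of calculus shows that $[0,1]$ counts as $O(e^n)$ points. For the lower bound, the covariance of $B(0)$ and $B(h)$ is within $O(1)$ of that of two Brownian motions that separate at time $\log(1/h)$. Slepian's inequality lets us use this exact pair in the second moment, and we find that $B_n^*\ge\mu n-1$ with probability bounded away from zero. The distribution function of $B_n^*$ is log-concave. It is close to $1$ at $\mu n+\ell$ and bounded away from $1$ at $\mu n-\ell$, so it must be small at $\mu n-K\ell$ for large $K$.

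\section{Preliminaries}
The letter $c$ stands for a positive absolute constant, not always the same. Implied constants are also absolute. We take $T$ large, so that $4/3\le\mu\le\sqrt2$, $\ell>1$ and $n^6\le T$.

\subsection{Covariance estimates}
We use Mertens' estimates \cite[Theorem 2.7]{MV}: for $x\ge2$,
$$
\sum_{p\le x}\frac1p=\log\log x+O(1),\qquad \sum_{p\le x}\frac{\log p}{p}=\log x+O(1).
$$

\begin{lem}\label{lem:cov}
For $t>0$ and $0<h\le1$, we have $\omega(t)\le ce^t$ and
$$
\rho_t(h)=t\wedge\log(1/h)+O(1).
$$
\end{lem}

\begin{proof}
Let $x$ be the prime with $\omega(t)=\log x$. Then $t=\log\log x+O(1)$, which gives the first claim, and $\rho_t(h)=\re\sum_{p\le x}p^{-1-ih}+O(1)$. With $s=1+1/\log x+ih$,
$$
\Big|\sum_{p\le x}p^{-1-ih}-\sum_pp^{-s}\Big|
\le\sum_{p\le x}\frac{\log p}{p\log x}+\sum_{j\ge1}e^{-j}\sum_{x^j<p\le x^{j+1}}\frac1p=O(1).
$$
By the Euler product, $\rho_t(h)=\log|\zeta(s)|+O(1)$. The function $(s-1)\zeta(s)$ is continuous and has no zero on the rectangle $1\le\re s\le3$, $|\im s|\le1$ \cite[Chapter 6]{MV}. Hence $\rho_t(h)=-\log|s-1|+O(1)$, as claimed.
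\end{proof}

\subsection{Continuity estimates}
The fundamental theorem of calculus gives, for every $f\in C^1[0,1]$,
\begin{equation}\label{eq:ftc}
e^{\max f}\le e^{f(0)}+\int_0^1|f'(h)|\,e^{f(h)}\,dh .
\end{equation}
This yields a union bound over the continuum which preserves any constraint on the paths.

\begin{lem}\label{lem:union}
Let $A$ be a closed set of continuous paths. For $t\ge0$ and $0<\lambda\le2$,
$$
\E\big[e^{\lambda B_t^*};\ B(h)\in A\text{ for all }h\in[0,1]\big]\le ce^t\,\E\big[e^{\lambda B_t(0)};\ B(0)\in A\big].
$$
\end{lem}

\begin{proof}
By \eqref{eq:ftc}, the left side is at most
$$
\E\big[e^{\lambda B_t(0)};\,B(0)\in A\big]+\lambda\int_0^1\E\big[|\partial_hB_t(h)|\,e^{\lambda B_t(h)};\,B(h)\in A\big]\,dh .
$$
By \eqref{eq:cov}, $\E[\partial_hB_t(h)\,B_s(h)]=\rho_{s\wedge t}'(0)=0$ for all $s$. So the Gaussian variable $\partial_hB_t(h)$ is independent of the entire path $B(h)$. Its variance is $\int_0^t\omega(u)^2du\le ce^{2t}$. Translation invariance finishes the proof.
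\end{proof}

\subsection{Gaussian approximation}

\begin{prop}\label{prop:gauss}
For all $m\in\R$ and $K\ge1$,
$$
\prob\big[|M(U)-m|\ge2K\ell\big]\le\prob\big[|M(G)-m|>K\ell\big]+\frac cK+\frac cn .
$$
\end{prop}

\begin{proof}
Write $X^z=S+Y$, where $S$ is the sum over $p\le n^6$, and define the smoothed maximum
$$
F(z)=\frac1n\log\int_0^1e^{nY(h)}\,dh .
$$
We first show that
\begin{equation}\label{eq:smooth}
\E|M(z)-F(z)|\le c\ell\qquad\text{for }z=U\text{ and }z=G .
\end{equation}
In both cases $z_p$ is rotation invariant and $\E[e^{a\re z_p}]\le e^{a^2/2}$ for real $a$. Therefore
$$
\E[e^{2S(h)}]\le\exp\Big(\sum_{p\le n^6}\frac2p\Big)\le c\log^2n,\qquad
\E[S'(h)^2]=\sum_{p\le n^6}\frac{\log^2p}{2p}\le c\log^2n .
$$
By \eqref{eq:ftc} for $\pm S$ and Cauchy--Schwarz, $\E[e^{\max|S|}]\le c\log^2n$. Jensen's inequality gives $\E[\max|S|]\le c\ell$.

Next let $Q=\int_0^1Y'(h)^2dh$, so that $|Y(h)-Y(h')|\le\sqrt{Q|h-h'|}$. Then $Y\ge\max Y-1$ on a subinterval of $[0,1]$ of length $1/(1+Q)$, whence
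$$
0\le\max Y-F(z)\le1+n^{-1}\log(1+Q).
$$
Since $\E[Q]\le c\log^2T\le ce^{2n}$, the right side has bounded mean, again by Jensen's inequality. This proves \eqref{eq:smooth}.

Fix a smooth $\psi:\R\to[0,1]$ equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Put $\phi(x)=\psi((x-m)/(K\ell))$. Take a prime $p\in(n^6,T]$, freeze the other coefficients, and let $g(u)$ be the value of $F$ at $z_p=uv$, where $u\in\R$ and $v\in\mathbb C$. Then $g^{(j)}(u)$ is $n^{j-1}$ times the $j$-th cumulant of the function $h\mapsto p^{-1/2}\re(vp^{-ih})$ under the probability measure on $[0,1]$ proportional to $e^{nY(h)}dh$. This function is bounded by $|v|p^{-1/2}$, so
$$
|g^{(j)}|\le cn^{j-1}|v|^jp^{-j/2}\quad(j=1,2,3),\qquad |(\phi\circ g)'''|\le cn^2|v|^3p^{-3/2}.
$$
Thus $\phi(F(z))$ equals its second order Taylor polynomial in $(\re z_p,\im z_p)$ at $0$, up to an error $O(n^2|z_p|^3p^{-3/2})$. As vectors in $\R^2$, both $U_p$ and $G_p$ have mean $0$, covariance $\frac12I$ and bounded third moments. Taking $U$ and $G$ independent and replacing $U_p$ by $G_p$ one prime at a time, we get
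$$
\big|\E[\phi(F(U))]-\E[\phi(F(G))]\big|\le cn^2\sum_{p>n^6}p^{-3/2}\le \frac cn .
$$
By \eqref{eq:smooth} and $|\phi'|\le c/(K\ell)$, replacing $F$ by $M$ changes each expectation by at most $c/K$. The proposition follows.
\end{proof}

\subsection{Ballot theorem}
Let $V$ be a standard Brownian motion and $x\ge0$, and let $D_t=x+\mu t-V_t$ be the distance from $V$ to the line $x+\mu t$. By the reflection principle and Girsanov's formula, for $t>0$ the law of $D_t$ restricted to the event $\{D\ge0\text{ on }[0,t]\}$ has the density
\begin{equation}\label{eq:density}
q_t(x,y)=\frac{e^{-(y-x)^2/(2t)}}{\sqrt{2\pi t}}\big(1-e^{-2xy/t}\big)\,e^{\mu(y-x)-\mu^2t/2}
\le\frac{xy}{t^{3/2}}\,e^{\mu(y-x)-\mu^2t/2},\qquad y>0 .
\end{equation}
Define
$$
\beta_t(x,b)=\prob\big[D\ge0\text{ on }[0,t],\ D_t\le b\big],\qquad \theta_t=(1+t)^{-3/2}e^{-\mu^2t/2}.
$$

\begin{lem}\label{lem:ballot}
We have $\beta_n(1,2)\ge c^{-1}e^{-n}$. Moreover, for $t,x\ge0$ and $b\ge1$,
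$$
\beta_t(x,b)\le c\,(1+x)\,b^2e^{\mu(b-x)}\,\theta_t .
$$
\end{lem}

\begin{proof}
For $1\le y\le2$, the equality in \eqref{eq:density} gives $q_n(1,y)\ge c^{-1}n^{-3/2}e^{-\mu^2n/2}=c^{-1}e^{-n}$. For the upper bound, integrate \eqref{eq:density} over $0<y\le b$ if $t\ge1$. If $t<1$, use the Chernoff bound $\prob[D_t\le b]\le e^{\mu(b-x)-\mu^2t/2}$.
\end{proof}

\subsection{Two Gaussian inequalities}\label{sect:ineq}

\begin{lem}[Slepian \cite{Sle}; see {\cite[Corollary 3.12]{LT}}]\label{lem:slepian}
Let $(\xi_\alpha)$ and $(\eta_\alpha)$ be centered Gaussian vectors with $\E[\xi_\alpha^2]=\E[\eta_\alpha^2]$ and $\E[\xi_\alpha\xi_{\alpha'}]\le\E[\eta_\alpha\eta_{\alpha'}]$ for all $\alpha,\alpha'$. Then, for all real numbers $u_\alpha$,
$$
\prob[\xi_\alpha\le u_\alpha\text{ for all }\alpha]\le\prob[\eta_\alpha\le u_\alpha\text{ for all }\alpha].
$$
\end{lem}

The inequality extends to countable families by monotone convergence, and hence to continuous processes with continuous thresholds.

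\begin{lem}[Pr\'ekopa \cite{Pre}]\label{lem:prekopa}
If $\gamma$ is a Gaussian measure on $\R^d$, the sets $C,C'\subset\R^d$ are convex, and $0<a<1$, then $\gamma(aC+(1-a)C')\ge\gamma(C)^a\gamma(C')^{1-a}$.
\end{lem}

\section{Proof of Theorem \ref{thm:main}}

We prove the following two estimates for the Gaussian field.

\begin{prop}\label{prop:upper}
We have $\prob[B_n^*>\mu n+\ell]\le c/\log n$.
\end{prop}

\begin{prop}\label{prop:lower}
There is an absolute constant $\delta\in(0,1)$ such that $\prob[B_n^*\ge\mu n-1]\ge\delta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variable $B_n^*=\sqrt2M(G)$ is a maximum of linear functions of the Gaussian vector $(G_p)_{p\le T}$, so it is a convex function of that vector. Applying Lemma \ref{lem:prekopa} to its sublevel sets shows that
$$
H(u)=\prob[B_n^*\le\mu n+u\ell]
$$
is log-concave. The two propositions give $H(1)\to1$ and $H(-1)\le1-\delta$. Fix $K>1$. Since $-1=\frac1K(1-2K)+(1-\frac1K)\cdot1$, we have
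$$
H(1-2K)\,H(1)^{K-1}\le H(-1)^K\le(1-\delta)^K .
$$
Consequently $\limsup_{T\to\infty}\prob[|B_n^*-\mu n|>2K\ell]\le(1-\delta)^K$. Proposition \ref{prop:gauss}, with $m=\mu n/\sqrt2$ and $2K$ in place of $K$, now yields
$$
\limsup_{T\to\infty}\prob\big[|M(U)-\mu n/\sqrt2|\ge4K\ell\big]\le(1-\delta)^K+\frac cK .
$$
The right side tends to $0$ as $K\to\infty$. By \eqref{eq:mu} and the definition of $\ell$, this is the theorem.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $L=3\log n$, and consider the barrier event
$$
\mathcal E=\{B_t(h)\le\mu t+L\text{ for all }t\in[0,n]\text{ and }h\in[0,1]\}.
$$
If $\mathcal E$ fails, then $\max_{t\le j}B_t^*>\mu(j-1)+L$ for some integer $1\le j\le n+1$. As a supremum of the submartingales $e^{\mu B_t(h)}$, the process $e^{\mu B_t^*}$ is a submartingale. Lemma \ref{lem:union}, with no constraint on the paths, gives $\E[e^{\mu B_j^*}]\le ce^{j+\mu^2j/2}$. By Doob's maximal inequality and \eqref{eq:mu},
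$$
\prob[\mathcal E^c]\le c\sum_{1\le j\le n+1}e^{j-\mu^2j/2-\mu L}\le cn^{5/2-3\mu}\le\frac cn .
$$
Now apply Lemma \ref{lem:union} with $t=n$, $\lambda=\mu+1/L$, and $A$ the set of paths that stay below the barrier on $[0,n]$. By \eqref{eq:density} and $e^nn^{-3/2}e^{-\mu^2n/2}=1$,
$$
\E\big[e^{\lambda(B_n^*-\mu n)};\,\mathcal E\big]
\le ce^n\int_0^\infty e^{\lambda(L-y)}q_n(L,y)\,dy
\le c\int_0^\infty Ly\,e^{1-y/L}\,dy\le cL^3 .
$$
Since $\lambda\ge1$, Markov's inequality gives $\prob[B_n^*>\mu n+\ell]\le c/n+cL^3e^{-\ell}\le c/\log n$.
\end{proof}

\subsection{Proof of the lower bound}
For $a\ge1$, let $J_a$ be the set of continuous paths $f$ such that
$$
f(t)\le\mu t+a\ \text{ for all }t\in[0,n],\qquad -f(n)\le-\mu n+a .
$$
We write both conditions as upper bounds because this is the form that Slepian's inequality requires. The only two-point estimate we need is the following.

\begin{lem}\label{lem:two}
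Let $0<h\le1$ and $k=n\wedge\log(1/h)$. Then
$$
\prob[B(0)\in J_1,\ B(h)\in J_1]\le c\,\theta_k\,\theta_{n-k}^2 .
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let
$$
Z=\int_0^1\one_{\{B(h)\in J_1\}}\,dh .
$$
If $Z>0$, then $B_n^*\ge\mu n-1$. By Lemma \ref{lem:ballot}, $\E[Z]=\beta_n(1,2)\ge c^{-1}e^{-n}$.

By \eqref{eq:mu}, $\theta_t=e^{-t}\big(n^{t/n}/(1+t)\big)^{3/2}$. The convexity of $t\mapsto n^{t/n}$ gives $n^{t/n}\le1+t$ on $[0,n]$, so $\theta_t\le e^{-t}$ there. Using this for one of the two factors $\theta_{n-k}$, we obtain
$$
\theta_k\theta_{n-k}^2\le e^{k-2n}\Big(\frac{n}{(1+k)(1+n-k)}\Big)^{3/2}
\le e^{k-2n}\Big(\frac1{1+k}+\frac1{1+n-k}\Big)^{3/2}.
$$
By translation invariance, $\E[Z^2]\le2\int_0^1\prob[B(0)\in J_1,\,B(h)\in J_1]\,dh$. Apply Lemma \ref{lem:two}. The range $h\le e^{-n}$, where $k=n$, contributes at most $ce^{-2n}$. In the remaining range substitute $h=e^{-k}$. This gives
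$$
\E[Z^2]\le ce^{-2n}\bigg(1+\int_0^n\Big(\frac1{1+k}+\frac1{1+n-k}\Big)^{3/2}dk\bigg)\le ce^{-2n}.
$$
By Cauchy--Schwarz, $\prob[Z>0]\ge\E[Z]^2/\E[Z^2]\ge c^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $V^1$ and $V^2$ be standard Brownian motions that coincide up to time $k$ and have independent increments afterwards, so that $\E[V^1_sV^2_t]=s\wedge t\wedge k$.

We first estimate the probability for this exact pair. Let $a\ge1$. The condition $V^i\in J_a$ says that $a+\mu t-V^i_t$ is nonnegative on $[0,n]$ and at most $2a$ at time $n$. Split according to the interval $[j-1,j)$ containing the common value of these two processes at time $k$. The Markov property and Lemma \ref{lem:ballot} give
\begin{equation}\label{eq:pair}
\begin{aligned}
\prob[V^1\in J_a,\,V^2\in J_a]
&\le\sum_{j\ge1}\beta_k(a,j)\sup_{j-1\le x\le j}\beta_{n-k}(x,2a)^2\\
&\le c\,\theta_k\theta_{n-k}^2\sum_{j\ge1}aj^2e^{\mu(j-a)}\big(ja^2e^{\mu(2a-j)}\big)^2\\
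&= c\,\theta_k\theta_{n-k}^2\,a^5e^{3\mu a}\sum_{j\ge1}j^4e^{-\mu j}
\ \le\ c\,e^{5a}\,\theta_k\theta_{n-k}^2 .
\end{aligned}
\end{equation}

We now compare the two pairs. By Lemma \ref{lem:cov}, there is an absolute constant $\sigma>0$ such that $|\rho_t(h)-t\wedge k|\le\sigma^2$ for all $t\in[0,n]$. Let $N_0,N_1,N_2$ be independent standard Gaussians, independent of $B$, $V^1$ and $V^2$. Put $h_1=0$ and $h_2=h$. For $i\in\{1,2\}$, $\e\in\{-1,1\}$ and $t\in[0,n]$, define
$$
\xi_{i,\e,t}=\e B_t(h_i)+\sigma N_i,\qquad \eta_{i,\e,t}=\e V^i_t+\sigma N_0 .
$$
For two indices $(i,\e,s)$ and $(i,\e',t)$ with the same $i$, both families have covariance $\e\e'(s\wedge t)+\sigma^2$. In particular their variances agree. For different values of $i$,
$$
\E[\xi_{1,\e,s}\,\xi_{2,\e',t}]=\e\e'\rho_{s\wedge t}(h)\le\e\e'(s\wedge t\wedge k)+\sigma^2=\E[\eta_{1,\e,s}\,\eta_{2,\e',t}].
$$
So Lemma \ref{lem:slepian} applies. We use it for the indices $(i,1,t)$ with thresholds $\mu t+1$, together with the two indices $(i,-1,n)$ with thresholds $-\mu n+1$. The resulting event for $\xi$ contains $\{B(0),B(h)\in J_1,\ N_1\le0,\ N_2\le0\}$. The event for $\eta$ is contained in $\{V^1,V^2\in J_{1+\sigma|N_0|}\}$. Conditioning on $N_0$ and using \eqref{eq:pair}, we conclude that
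$$
\tfrac14\,\prob[B(0)\in J_1,\,B(h)\in J_1]\le c\,\E\big[e^{5+5\sigma|N_0|}\big]\,\theta_k\theta_{n-k}^2\le c\,\theta_k\theta_{n-k}^2 .
$$
This proves the lemma, and with it Proposition \ref{prop:lower} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
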